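\documentclass{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newcommand{\zed}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fil}{\mathcal{F}}
\newcommand{\slmf}{\mathfrak{sl}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Decomposition of the Lee-Gornik Spectral Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 57K18}

\keywords{Equivariant Khovanov-Rozansky homology, Lee-Gornik spectral sequence, normal form, exact couple}

\begin{abstract}
Wu expressed the Lee-Gornik spectral sequences of a link in terms of its equivariant $\slmf(N)$ Khovanov-Rozansky homology over $\C[a]$, and concluded that the two invariants are equivalent.

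We give a short proof of these results. It applies one elementary normal form twice, first to the differential of the matrix factorizations and then to the differential coming from the crossings. Apart from the definitions, all that it needs from link homology is Khovanov and Rozansky's theorem that the homology of a closed graph is finite dimensional and lies in one $\zed_2$-degree.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

The purpose of this paper is to simplify the proof of the main result of Wu's paper \cite{Wu}, the decomposition formula for the Lee-Gornik spectral sequences (Theorem \ref{thm-main} below). We also prove the two theorems that Wu draws from it: the description of the spectral sequence by an exact couple, and its equivalence with the equivariant homology. The exterior algebra action constructed in \cite[Section 5]{Wu} is a separate matter and is not treated here.

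We first recall the setting and state the theorems, and then compare the proof with earlier ones. Links are oriented, and references to \cite{Wu} follow the numbering of the arXiv version.

\subsection{Three homologies and two spectral sequences}
Fix integers $N\geq 2$ and $k\geq 1$. Let $\deg x=2$, $\deg a=2k$ and
\[
P(x,a)=x^{N+1}+\sum_{j=1}^{\lfloor N/k\rfloor}\lambda_j a^j x^{N+1-jk},\qquad \lambda_j\in\C .
\]
We write $A=\C[a]$, and unmarked tensor products are over $A$. The letter $S$ stands for any of the three rings $A$, $A/(a)$ and $A/(a-1)$.

Fix a diagram $D$ of a link $L$. Krasner's construction \cite{Krasner} assigns to $D$ an $A$-module $C_P(D)$ with a homological grading, a polynomial grading, and two differentials $d_{mf}$ and $d_\chi$. This module also carries the increasing $x$-filtration $\fil_x$ of \cite{Wu}, which is recalled in Section \ref{sec-def}. So we have a filtered chain complex
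\begin{equation}\label{eq-complex}
\bigl(H(C_P(D)\otimes S,d_{mf}),\,d_\chi\bigr).
\end{equation}
Its homology is
\begin{itemize}
\item the equivariant homology $H_P(L)$ of \cite{Krasner} when $S=A$,
\item the $\slmf(N)$ Khovanov-Rozansky homology $H_N(L)$ of \cite{KR} when $S=A/(a)$,
\item the deformed homology $\hat H_P(L)$ of \cite{Gornik,Lee,Wu-filtration} when $S=A/(a-1)$.
\end{itemize}
The spectral sequences of \eqref{eq-complex} for $S=A$ and $S=A/(a-1)$ are the Lee-Gornik spectral sequences $\{E_r(L)\}$ and $\{\hat E_r(L)\}$. As in \cite{Wu}, the spectral sequence of a filtered complex $C$ is indexed so that $E_0^{p,q}=\fil^pC^{p+q}/\fil^{p-1}C^{p+q}$ and $d_r$ maps $E_r^{p,q}$ to $E_r^{p-r,q+r+1}$. Invariance under Reidemeister moves \cite{KR,Krasner,Wu-filtration,Wu-colored} justifies the letter $L$ in the notation, but plays no part in the proofs.

\subsection{Lobb's decomposition}
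An element has \emph{bidegree} $(i,s)$ if its homological degree is $i$ and its polynomial degree, denoted by $\deg$, is $s$. The symbol $\{s\}$ raises polynomial degrees by $s$. For $i,s\in\zed$ and $m\geq 0$, consider the complexes of free $A$-modules
\begin{align*}
F_{i,s}&=Ae, & de&=0, && e \text{ of bidegree } (i,s),\\
T_{i,m,s}&=Au\oplus Av, & du&=a^mv, && u,v \text{ of bidegrees } (i-1,s+2km),\ (i,s).
\end{align*}
Put $\hat{\mathcal H}_P^{i,s}(L)=\fil_x^s\hat H_P^i(L)/\fil_x^{s-1}\hat H^i_P(L)$. Summing over $s$ gives a graded space $\hat{\mathcal H}^i_P(L)$, and summing over $i$ as well gives a bigraded space $\hat{\mathcal H}_P(L)$. The following theorem is due to Lobb \cite{Lobb}. We state it in the form of \cite[Theorem 1.7]{Wu} and reprove it along the way.

\begin{theorem}\label{thm-Lobb}
For each $i$, there are pairs $(m_{i,l},s_{i,l})\in\zed_{>0}\times\zed$, $1\leq l\leq n_i$, unique up to order, for which there is an isomorphism of graded $A$-modules
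\begin{equation}\label{eq-Lobb}
H_P^i(L)\cong\bigl(\hat{\mathcal H}^i_P(L)\otimes_\C A\bigr)\oplus\bigoplus_{l=1}^{n_i}\bigl(A/(a^{m_{i,l}})\bigr)\{s_{i,l}\}.
\end{equation}
\end{theorem}

\subsection{Wu's decomposition of the spectral sequences}
Filter $F_{i,s}\otimes S$ and $T_{i,m,s}\otimes S$ by letting $\fil^p$ be the $S$-span of the generators of polynomial degree at most $p$. For $S=A/(a-1)$, call these filtered complexes $\hat F_{i,s}$ and $\hat T_{i,m,s}$.

\begin{lemma}\cite[Lemma 1.10]{Wu}\label{lemma-blocks}
For $r\geq 0$,
\[
E_r(F_{i,s}\otimes S)=Se,\qquad
E_r(T_{i,m,s}\otimes S)=\begin{cases} Su\oplus Sv & \text{if } r\leq 2km,\\ (S/a^mS)\,v & \text{if } r>2km,\end{cases}
\]
where a generator of bidegree $(j,p)$ lies in $E_r^{p,j-p}$. All differentials vanish except for $d_{2km}u=a^mv$.
\end{lemma}

For bigraded spaces $\mathcal H$ and $E$, set $(\mathcal H\boxtimes E)^{p,q}=\bigoplus_{i,s}\mathcal H^{i,s}\otimes_\C E^{p-s,\,q-i+s}$. Thus $\mathcal H\boxtimes E_r(F_{0,0}\otimes S)$ consists of $\dim \mathcal H^{i,s}$ copies of $E_r(F_{i,s}\otimes S)$ for each $(i,s)$. Here is the main theorem.

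\begin{theorem}\cite[Theorem 1.11]{Wu}\label{thm-main}
In the notation of Theorem \ref{thm-Lobb}, for all $r\geq 1$,
\begin{align*}
\hat E_r(L)&\cong\bigl(\hat{\mathcal H}_P(L)\boxtimes E_r(\hat F_{0,0})\bigr)\oplus\bigoplus_{i\in\zed}\bigoplus_{l=1}^{n_i}E_r(\hat T_{i,m_{i,l},s_{i,l}}),\\
E_r(L)&\cong\bigl(\hat{\mathcal H}_P(L)\boxtimes E_r(F_{0,0})\bigr)\oplus\bigoplus_{i\in\zed}\bigoplus_{l=1}^{n_i}E_r(T_{i,m_{i,l},s_{i,l}}).
\end{align*}
Both isomorphisms respect the $(p,q)$-grading and the differentials. The second is $A$-linear and also respects the polynomial grading.
\end{theorem}

\subsection{The exact couple and the recovery of $H_P(L)$}
Let $K$ be the complex \eqref{eq-complex} for $S=A$. By Lemma \ref{lemma-key} below, $K$ is free over $A$ and $K/aK$ computes $H_N(L)$. So the sequence $0\to K\xrightarrow{a}K\xrightarrow{\pi_a}K/aK\to 0$ gives an exact couple $(H_P(L),H_N(L),a,\pi_a,\Delta)$, in which $\Delta$ is the connecting map. Let $\{(\tilde E^{(r)}(L),d^{(r)})\}$ be its spectral sequence, starting from $\tilde E^{(1)}(L)=H_N(L)$. We write $\tilde E^{(r)}_{i,s}(L)$ for the part of bidegree $(i,s)$.

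\begin{theorem}\label{thm-couple}
If $r\geq 1$ and $2k(r-1)<t\leq 2kr$, then $\tilde E^{(r)}_{i,s}(L)\cong\hat E_t^{s,i-s}(L)$. For $t=2kr$, this isomorphism takes $d^{(r)}$ to $d_t$.
\end{theorem}

The case $t=2k(r-1)+1$ is \cite[Theorem 1.13]{Wu}. Next, define Laurent polynomials
\[
Q_r=\sum_{i,s}\dim\tilde E^{(r)}_{i,s}(L)\,y^iz^s,\qquad
\varphi=\sum_{i,s}\dim\hat{\mathcal H}^{i,s}_P(L)\,y^iz^s,\qquad
\tau_m=\sum_{(i,l):\ m_{i,l}=m}y^iz^{s_{i,l}}.
\]
The last two list the generators of the summands $A$ and $A/(a^m)$ in \eqref{eq-Lobb}. The following is \cite[Theorem 1.23]{Wu}, with Wu's recovery algorithm written as a formula.

\begin{theorem}\label{thm-equivalent}
The bigraded $A$-module $H_P(L)$ determines $\{\tilde E^{(r)}(L)\}$ and $\{\hat E_r(L)\}_{r\geq1}$. Conversely, it is determined by the bigraded pages of either spectral sequence, since
\[
\varphi=Q_r\ \text{ for } r\gg 0,\qquad \tau_m=\frac{Q_m-Q_{m+1}}{1+y^{-1}z^{2km}}\ \text{ for } m\geq 1.
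\]
\end{theorem}

\subsection{Comparison with earlier proofs}
Lobb's observation splits $K$ into the complexes $F_{i,s}$ and $T_{i,m,s}$, and we follow \cite{Wu} in computing summand by summand. The difficulty comes before this. The $x$-filtration is defined, and $a$ is specialized, \emph{before} $d_{mf}$-homology is taken. One has to show that $K$ is free, that it specializes correctly, and that a graded splitting of $K$ splits both filtered complexes. In \cite{Wu}, this takes the term-by-term construction of cycles and boundaries in Section 3, its counterpart at $a=1$ from \cite{Gornik,Wu-filtration}, and the nine lemmas of Subsection 4.1.

We replace all of that by two observations. First, $\fil_x^p$ is the submodule generated by the elements of degree at most $p$, so it can be read off from \emph{any} homogeneous basis (Lemma \ref{lemma-filtration}). Second, the normal form that splits $d_\chi$ also splits $d_{mf}$, and there parity forces every exponent $m$ to be $0$ (Lemma \ref{lemma-key}). Freeness, specialization and the filtrations are then visible in a single basis. We use neither the equivariant graph decompositions of \cite{Krasner} nor any result on the deformed homology of graphs.

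The algebraic tools are known. At $a=1$, the first observation is a form of the Rees correspondence between filtrations and graded modules; compare the specialization of equivariant complexes in \cite[Section 9]{Wu-colored}. The normal form is Barannikov's \cite{Barannikov}. Our proof of it is the column reduction of persistent homology \cite{ZC}, with a minimal choice in place of the algorithm. The closest work since \cite{Wu} that we know of is by Yang, Hu and Wu \cite{YHW}. They prove the normal form for $\zed$-graded complexes of infinite rank, and analogues of Theorems \ref{thm-main} and \ref{thm-equivalent} for abstract filtered complexes over a field; see also Basu and Parida \cite{BP}. Those papers build the graded module from the filtered complex, so they do not address its identification with $H_P(L)$, which is the difficulty described above.

\subsection{Organization of this paper}
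Section \ref{sec-def} recalls $C_P(D)$ and describes its filtration. Section \ref{sec-structure} proves the normal form and applies it to $d_{mf}$. Section \ref{sec-decomp} applies it to $d_\chi$ and proves the statements above.

\section{The Complex $C_P(D)$ and Its Filtration}\label{sec-def}

\subsection{The construction}
We need only the following features of the definition, which is given in full in \cite{Krasner} and \cite[Section 2]{Wu}. Let $R=A[x_1,\dots,x_n]$, with one variable of degree $2$ for each marked point of $D$. Resolving each crossing of $D$ into two arcs or a wide edge gives a closed MOY graph $\Gamma$.
\begin{itemize}
\item To $\Gamma$ one assigns a tensor product $C_P(\Gamma)$ of Koszul matrix factorizations. As a module, it is a finite direct sum of shifted copies $R\{s\}$ of $R$, each of $\zed_2$-degree $0$ or $1$. Its differential $d_{mf}$ is $R$-linear, changes the $\zed_2$-degree, has polynomial degree $N+1$, and satisfies $d_{mf}^2=0$.
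\item $(C_P(D),d_{mf})$ is the direct sum of the finitely many $C_P(\Gamma)$, each shifted and placed in one homological degree. The differential $d_\chi$ is an $R$-linear chain map of $(C_P(D),d_{mf})$ of bidegree $(1,0)$.
\item The monomial $a^jx^\alpha\in R\{s\}$ has polynomial degree $s+2kj+2|\alpha|$ and $x$-degree $s+2|\alpha|$. The monomials of $x$-degree at most $p$ span $\fil_x^p$ over $\C$.
\item On the quotient $C_P(D)\otimes S$, the submodule $\fil_x^p$ is the image of $\fil_x^pC_P(D)$. On homology, $\fil_x^p$ consists of the classes of the cycles in $\fil_x^p$.
\end{itemize}
The complex $C_P(\Gamma)/aC_P(\Gamma)$ is the one that Khovanov and Rozansky assign to $\Gamma$, with scalars extended to $\C$. We use the following basic fact about it, which is also an input of the proof in \cite{Wu}.

\begin{theorem}\cite[Sections 1 and 6]{KR}\label{thm-KR}
For a closed MOY graph $\Gamma$, the homology $H_N(\Gamma)$ of $C_P(\Gamma)/aC_P(\Gamma)$ is finite dimensional and is concentrated in one $\zed_2$-degree.
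\end{theorem}

\subsection{The grading determines $\fil_x$}

\begin{definition}\label{def-filtration}
Let $M$ be a graded $A$-module. The \emph{degree filtration} of $M\otimes S$ is given by
\[
\fil^p(M\otimes S)=\text{the $S$-span of }\{w\otimes 1 \mid w\in M \text{ is homogeneous and } \deg w\leq p\}.
\]
\end{definition}

\begin{lemma}\label{lemma-filtration}
If $B$ is any homogeneous $A$-basis of $M$, then $\fil^p(M\otimes S)$ is the $S$-span of $\{b\in B\mid\deg b\leq p\}$. In particular, $\fil_x=\fil$ on $C_P(\Gamma)\otimes S$.
\end{lemma}

\begin{proof}
Since $\deg a>0$, a homogeneous element of degree at most $p$ involves only basis elements of degree at most $p$. For the last statement, let $B$ consist of the monomials $x^\alpha$ in the summands $R\{s\}$.
\end{proof}

\section{Structure of $H(C_P(D),d_{mf})$}\label{sec-structure}

\subsection{A normal form}
In the next lemma, $M$ has a polynomial grading and a second grading, by $\zed$ or by $\zed_2$, in which $a$ has degree $0$. ``Homogeneous'' refers to both gradings.

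\begin{lemma}\label{lemma-normal}
Let $M$ be a free $A$-module with a finite or infinite homogeneous basis $b_1,b_2,\dots$ such that $\deg b_1\leq\deg b_2\leq\cdots$. Let $d$ be a homogeneous $A$-linear endomorphism of $M$, of any degree, with $d^2=0$. Then $M$ has a homogeneous basis consisting of unpaired elements $e$ and disjoint pairs $(u,v)$ such that
\[
de=0,\qquad du=a^mv,\qquad dv=0,
\]
where $m\geq0$ depends on the pair.
\end{lemma}

\begin{proof}
For $w\neq0$, let $\ell(w)$ be the largest $j$ such that $b_j$ occurs in $w$, and let $\ell(0)=0$. Call $w\neq 0$ \emph{monic} if it is homogeneous and $b_{\ell(w)}$ has coefficient $1$ in it. The non-zero coefficients of a homogeneous element $w\neq0$ are monomials in $a$, and that of $b_{\ell(w)}$ has the least exponent. So $w=ca^mv$ with $c\in\C^\times$, $m\geq0$ and $v$ monic.

For each $j$, choose among the monic elements $u$ with $\ell(u)=j$ one that minimizes $\ell(du)$, and call it $u_j$. Let $J=\{j\mid du_j\neq0\}$. For $j\in J$, write $du_j=c_ja^{m_j}v_j$ with $v_j$ monic, and put $\sigma(j)=\ell(v_j)$.

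We have $\sigma(j)\notin J$. Indeed, $dv_j=0$ because $d^2=0$ and $M$ is free, so $du_{\sigma(j)}=0$ by minimality.

Also, $\sigma$ is injective. Suppose that $i<j$ and $\sigma(i)=\sigma(j)$. Then $v_i$ and $v_j$ have the same degrees, so $2k(m_j-m_i)=\deg u_j-\deg u_i\geq0$. The element $u=u_j-(c_j/c_i)a^{m_j-m_i}u_i$ is monic with $\ell(u)=j$, and $du=c_ja^{m_j}(v_j-v_i)$. Hence $\ell(du)<\ell(du_j)$, contrary to minimality.

In the family $\{u_j\}$, replace $u_{\sigma(j)}$ by $c_jv_j$ for every $j\in J$. The new family is triangular with respect to $\{b_j\}$, with non-zero scalars on the diagonal, so it is a basis. It consists of the pairs $(u_j,c_jv_j)$, $j\in J$, and the unpaired cycles $u_j$, $j\notin J\cup\sigma(J)$.
\end{proof}

\subsection{The normal form of $d_{mf}$}
Recall that $K=(H(C_P(D),d_{mf}),d_\chi)$.

\begin{lemma}\label{lemma-key}
The $A$-module $K$ has a finite homogeneous basis. The natural map
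\[
K\otimes S\longrightarrow H(C_P(D)\otimes S,d_{mf}),\qquad [w]\otimes c\longmapsto[w\otimes c],
\]
is an isomorphism of chain complexes that takes $\fil^p$ onto $\fil_x^p$ for every $p$.
\end{lemma}

\begin{proof}
The map commutes with $d_\chi$ by its definition. So it is enough to check the remaining claims on each summand $C_P(\Gamma)$. Its monomial $A$-basis has finitely many elements below any given degree, so Lemma \ref{lemma-normal} applies to $(C_P(\Gamma),d_{mf})$. Take the resulting basis.

A pair $(u,v)$ with $m>0$ would give two non-zero classes of opposite $\zed_2$-degrees in $H_N(\Gamma)$. By Theorem \ref{thm-KR}, therefore, $d_{mf}u=v$ for every pair. It follows that, for each $S$, the cycles of $C_P(\Gamma)\otimes S$ are spanned by the $e$'s and the $v$'s, and the boundaries by the $v$'s. So the classes $[e]$ form an $S$-basis of $H(C_P(\Gamma)\otimes S)$. The case $S=A/(a)$ shows that they are finite in number. The case $S=A$ shows that $H(C_P(\Gamma))$ is free on them, so the natural map takes a basis to a basis.

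By Lemma \ref{lemma-filtration}, the cycles in $\fil_x^p(C_P(\Gamma)\otimes S)$ are spanned by the $e$'s and $v$'s of degree at most $p$. Hence $\fil^p_xH(C_P(\Gamma)\otimes S)$ is spanned by the $[e]$ with $\deg e\leq p$. By the same lemma, so is $\fil^p(H(C_P(\Gamma))\otimes S)$.
\end{proof}

\section{Decomposition Theorems}\label{sec-decomp}

\subsection{Decomposition of $H_P(L)$}
Since $K$ has a finite homogeneous basis, Lemma \ref{lemma-normal} applies to $(K,d_\chi)$. An unpaired element spans a copy of some $F_{i,s}$, and a pair spans a copy of some $T_{i,m,s}$. So $K$ is a finite direct sum $\bigoplus_\nu X_\nu$ of such complexes. By Lemma \ref{lemma-filtration}, the degree filtration of $K\otimes S$ is the direct sum of the filtrations of the $X_\nu\otimes S$ defined in the introduction. Lemma \ref{lemma-key} now gives an isomorphism of \emph{filtered} complexes
\begin{equation}\label{eq-split}
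\bigl(H(C_P(D)\otimes S,d_{mf}),\,d_\chi,\,\fil_x\bigr)\cong\bigoplus_\nu X_\nu\otimes S,
\end{equation}
with the same $X_\nu$ for all three rings $S$. For $S=A$ and $S=A/(a)$, it preserves the polynomial grading.

\begin{proof}[Proof of Theorem \ref{thm-Lobb}]
Take $S=A/(a-1)$ in \eqref{eq-split}. Each $\hat T_{i,m,s}$ is acyclic, so $F_{i,s}$ occurs $\dim\hat{\mathcal H}_P^{i,s}(L)$ times among the $X_\nu$. Now take $S=A$. The homologies of $F_{i,s}$ and $T_{i,m,s}$ are $A\{s\}$ and $(A/(a^m))\{s\}$, both in homological degree $i$. This gives \eqref{eq-Lobb}, where the $T_{i,m_{i,l},s_{i,l}}$ are the summands $T_{i,m,s}$ with $m>0$.

For uniqueness, put $H=H^i_P(L)$. In any decomposition \eqref{eq-Lobb}, the number of summands $(A/(a^m))\{s\}$ is the dimension of $(\ker a\cap a^{m-1}H)/(\ker a\cap a^mH)$ in degree $s+2k(m-1)$.
\end{proof}

\subsection{Decompositions of $E_r(L)$ and $\hat E_r(L)$}

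\begin{proof}[Proof of Lemma \ref{lemma-blocks}]
The page $E_0$ is free over $S$ on the generators, in the stated positions. For $F_{i,s}$, it has a single non-zero entry, so all differentials vanish. For $T_{i,m,s}$, it has the two entries $Su$ and $Sv$, whose filtration degrees differ by $2km$. So only $d_{2km}$ can be non-zero. This map is induced by $d$ and sends $u$ to $a^mv$. For $S=A$ and $S=A/(a-1)$ it is injective, with cokernel $(S/a^mS)v$.\footnote{Lemma \ref{lemma-blocks} is asserted only for these two rings, the ones that define the Lee-Gornik spectral sequences. For $S=A/(a)$ and $m>0$, the differential is zero and both generators survive.}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $S=A/(a-1)$ or $S=A$. By \eqref{eq-split}, the Lee-Gornik spectral sequence is the direct sum of the spectral sequences of the $X_\nu\otimes S$. We counted these summands in the proof of Theorem \ref{thm-Lobb}. The $F_{i,s}$ together contribute $\hat{\mathcal H}_P(L)\boxtimes E_r(F_{0,0}\otimes S)$. The $T_{i,0,s}$ contribute nothing for $r\geq1$, by Lemma \ref{lemma-blocks}. The remaining summands are the $T_{i,m_{i,l},s_{i,l}}$.
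\end{proof}

\subsection{The exact couple}

\begin{proof}[Proof of Theorem \ref{thm-couple}]
For an exact couple $(H,E,f,g,h)$ with first page $E$, the $r$-th page is a subquotient of $E$, and $d^{(r)}[\xi]=[g(\eta)]$ whenever $h(\xi)=f^{r-1}(\eta)$; see \cite[Section 2.2]{McCleary}. The couple of $K$ is the direct sum of the couples of the $X_\nu$.

For $F_{i,s}$, we have $\Delta=0$, so every page is $\C e$. For $T_{i,0,s}$, the couple is zero. For $T_{i,m,s}$ with $m>0$, the first page is $\C u\oplus\C v$, with $\Delta u=a^{m-1}[v]$ and $\Delta v=0$. Thus $d^{(r)}u=\pi_a(a^{m-r}[v])$ for $r\leq m$. This is $0$ for $r<m$ and $v$ for $r=m$, after which the pages vanish.

So $\tilde E^{(r)}(L)$ has a basis consisting of all the $e$'s and the pairs $(u,v)$ with $m\geq r$. By \eqref{eq-split} and Lemma \ref{lemma-blocks}, $\hat E_t(L)$ has a basis consisting of all the $e$'s and the pairs with $2km\geq t$. These are the same when $2k(r-1)<t\leq2kr$. Both $d^{(r)}$ and $d_{2kr}$ send $u$ to $v$ in the pairs with $m=r$, and kill the other basis elements.
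\end{proof}

\subsection{Recovering $H_P(L)$}

\begin{proof}[Proof of Theorem \ref{thm-equivalent}]
By Theorem \ref{thm-Lobb}, $H_P(L)$ determines the pairs $(m_{i,l},s_{i,l})$. It also determines $\hat{\mathcal H}_P(L)$, which is isomorphic to its quotient by the sum of $aH_P(L)$ and the torsion submodule. So it determines the spectral sequences, by Theorems \ref{thm-main} and \ref{thm-couple}. Conversely, counting the basis of $\tilde E^{(r)}(L)$ found above gives
\[
Q_r=\varphi+\sum_{m\geq r}(1+y^{-1}z^{2km})\,\tau_m .
\]
The formulas for $\varphi$ and $\tau_m$ follow, and these polynomials determine $H_P(L)$ by \eqref{eq-Lobb}. By Theorem \ref{thm-couple}, the $Q_r$ can equally be read off from the pages $\hat E_t(L)$.
\end{proof}

\end{document}
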